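# Six Vertices Suffice: Lossless Reductions to Context-Free Recognition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Valiant's algorithm tests membership of a string of length $L$ in a fixed context-free language in $L^{\omega+o(1)}$ time. Abboud, Backurs and Vassilevska Williams (FOCS'15) gave evidence that this is optimal by encoding $k$-Clique on $n$ nodes in a string of length about $n^{k/3+1}$. Because of the extra factor $n$, their bound is tight only under a hypothesis about arbitrarily large cliques.

We remove this factor. For one fixed grammar, length $O(n^{\lceil k/3\rceil}\log^2 n)$ suffices for every $k\ge4$. Any polynomial improvement on Valiant's algorithm therefore improves the $n^{2\omega}$ bound for **6-Clique**. More generally, the same grammar decides whether an expression built from sparse $N\times N$ Boolean matrices by products, AND and OR is nonzero, using a string only $N^{o(1)}$ times longer than the expression's description.

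We also obtain an unconditional $\Omega(L^3/\log^{12}L)$ lower bound for parsing by monotone circuits, and a sharper reduction to RNA folding.

## 1 Introduction

A context-free grammar (CFG) generates strings by repeatedly rewriting nonterminals. In the *recognition* problem we fix a grammar and ask whether it generates a given string of length $L$. Every parser solves this problem, so lower bounds for recognition apply to parsing as well.

The CYK dynamic program takes $O(L^3)$ time [You67]. Valiant [Val75] reduced this to $L^{\omega+o(1)}$, where $\omega$ is the matrix multiplication exponent. The bound on $\omega$ has since improved, most recently to $9/4$ [OAI26a], but $\omega$ remains the best known exponent for recognition.

Lee [Lee02] showed that fast parsers yield fast Boolean matrix multiplication, using a grammar much larger than the string. Abboud, Backurs and Vassilevska Williams [ABV15] obtained a tight conditional bound for a fixed grammar. They reduce $3h$-Clique on $n$ nodes to a string of length about $n^{h+1}$. The benchmark is the $n^{\omega h+o(1)}$ algorithm of Nešetřil and Poljak [NP85]. Later work extended the approach to tree-adjoining grammars [BW17], compressed strings [ABBK17] and four-letter RNA folding [Cha16]. To my knowledge, the exponent $h+1$ has not been lowered.

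The additive $1$ determines which hypothesis is needed. Under this reduction, an $O(L^{\omega-\varepsilon})$ recognizer beats the benchmark only when $h>\omega/\varepsilon-1$. A tight bound thus requires the benchmark to be optimal for arbitrarily large cliques. For 6-Clique, the reduction excludes only recognition exponents below $2\omega/3\le1.5$.

This dependence has become serious. Refutations of the Exponential Time Hypothesis [OAI26b] and the Hyperclique Hypothesis [Fis26, ALPPW26] appeared in 2026. A manuscript titled *The k-Clique hypothesis is dead, for good* is cited in [JMN26, MIT26]. I know it only through those citations and do not know what it gives for small $k$. These developments call for reductions that lose nothing in the exponent and start from problems that are as hard as possible.

**Main Result.** Our first theorem removes the additive loss.

**Theorem 1.** *There is a grammar $\mathcal G$ with 3 nonterminals, 7 terminals and 13 rules such that, for every fixed $k\ge4$, the following holds. Given an $n$-node graph $G$, one can construct a string $w$ of length $O(n^{\lceil k/3\rceil}\log^2n)$, in time of the same order, such that $\mathcal G$ generates $w$ if and only if $G$ has a $k$-clique.*

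The exponent is smaller than $k/3+1$ for every $k\ge4$. For $k=6$, the string is within a factor $O(\log^2 n)$ of the size of the adjacency matrix. So Valiant's exponent is optimal provided that 6-Clique needs $n^{2\omega-o(1)}$ time. This assumption follows from the one in [ABV15], because $6j$-Clique reduces to 6-Clique on $n^j$ nodes. I know of no converse.

The second theorem replaces cliques by a much more general problem. A *sparse expression* of dimension $N$ is a binary tree with the following labels.

- Each leaf is an $N\times N$ Boolean matrix with at most $N$ ones or at most $N$ zeros, given by a list of these entries.
- Each inner node is a Boolean product, an entrywise AND, or an entrywise OR.

Intermediate values can be dense. Evaluating an expression with $s$ leaves node by node takes $sN^{\omega+o(1)}$ time.

**Theorem 2.** *Given a sparse expression of dimension $N$ with $s$ leaves, one can construct a string $w$ of length $sN\cdot2^{O(\sqrt{\log N})}$, in time of the same form, such that $\mathcal G$ generates $w$ if and only if the value of the expression is nonzero.*

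**Corollary 1.** *Suppose $\mathcal G$ can be recognized in $O(L^c)$ time, where $c\ge1$. Then:*

1. *6-Clique can be solved in $O(n^{2c}\log^{2c}n)$ time.*
2. *6-Clique can be solved in $m^{c+o(1)}$ time on graphs with $m$ edges and no isolated nodes.*
3. *Given De Morgan formulas $F_1,F_2,F_3$ of size $2^{o(b)}$, one can decide in $2^{(c+o(1))b}$ time whether some $x,y,z\in\{0,1\}^b$ satisfy $F_1(x,y)\wedge F_2(y,z)\wedge F_3(x,z)$.*

Matrix multiplication solves these three problems with $\omega+o(1)$ in place of $c$, and I know of no better exponent for any of them. A parser faster than Valiant's would improve all three, as well as the general problem of Theorem 2. A future algorithm for dense 6-Clique would not by itself remove the other obstacles. The theorems themselves assume no hypothesis.

### 1.1 More Results

**Monotone Circuits.** The cubic bound of [ABV15] is conditional and concerns "combinatorial" algorithms, an informal class. For monotone circuits we can prove an unconditional bound. Let $f_L$ have a Boolean variable $x_{p,\sigma}$ for each position $p\le L$ and terminal $\sigma$. Its value is 1 if $\mathcal G$ generates some string $w$ of length $L$ with $x_{p,w_p}=1$ for all $p$. This is recognition with a set of allowed letters at each position. CYK computes $f_L$ with $O(L^3)$ AND and OR gates of fan-in two.

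**Theorem 3.** *Every monotone circuit of fan-in two for $f_L$ has $\Omega(L^3/\log^{12}L)$ gates.*

The proof combines Theorem 1 with the clique lower bound of Alon and Boppana [AB87]. A monotone version of the reduction in [ABV15] would give $L^{3-\varepsilon}$ for every $\varepsilon>0$. The new feature is that the gap is polylogarithmic.

**RNA Folding.** Here every letter $\sigma$ has a mate $\sigma'$. The task is to find the maximum number of disjoint, non-crossing pairs of positions that carry mates. The shortest previous encoding of $3h$-Clique that I know is Chang's [Cha16], of length $O(n^{h+1}\log n)$.

**Theorem 4.** *For every fixed $s$ and $\delta>0$, deciding whether a sparse expression with $s$ leaves is nonzero reduces in $O(N^{1+\delta})$ time to RNA folding on a sequence of length $O(N^{1+\delta})$ over a constant-size alphabet. In particular, for fixed $k\ge4$, $k$-Clique reduces to length $O(n^{\lceil k/3\rceil+\delta})$.*

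The alphabet depends on $\delta$ and on $s$ or $k$, so this does not subsume Chang's four-letter result.

**Remark.** Taking $F_2,F_3$ trivial in Corollary 1 shows that $c<2$ would beat exhaustive search for formula satisfiability. This special case parallels the results of [AHVW16] for sequence alignment, and I do not claim it as new. I do not obtain a tight reduction from triangle detection or Boolean matrix multiplication. Section 4 shows that 6 is the smallest clique size for which a lossless projection is possible.

**Proof Outlines.** As in [ABV15], a parse selects items from long lists and compares their binary labels by nesting. In that paper, an item describing an $h$-clique contains the adjacency lists of its nodes, which causes the extra factor $n$. Our items have only $O(\log n)$ bits, and we use $O(\log n)$ lists.

Think of the two ends of a substring as registers holding $h$ nodes each. Moving inward by one list on each side lets the registers exchange one bit. After $\log n$ exchanges, a node from the right register sits next to a node from the left register. A single list of length $n^h$ can then test their adjacency, and further exchanges restore the registers.

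For Theorem 2 we must run two arbitrary tests on the same pair $(x,y)$, although a parse can only split it into $(x,z)$ and $(z,y)$. If $z=x+y$, both halves determine the original pair, as in the usual crossover for planar circuits. We enforce $z=x+y$ by pairwise tests, using Behrend's sphere construction [Beh46] in the form given by Chandra, Furst and Lipton [ChFL83]. A related squaring trick appears in [ALW14]. The grammar itself is a variant of Greibach's hardest context-free language [Gre73].

**Notation and Preliminaries.** Graphs are undirected and have no loops. Matrices are Boolean and are indexed by finite sets. Products are Boolean products. We write $[N]=\{1,\dots,N\}$ and assume $N\ge2$. Logarithms have base 2, and running times refer to the word RAM. For a binary string $u$, let $u^\dagger$ be its reversal with every letter primed. For a matrix $R$ and a partial map $\Phi$ on pairs of indices, $R\circ\Phi$ has entries $R(\Phi(x,y))$, taken to be 0 where $\Phi$ is undefined.

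## 2 Clique to CFG Recognition

We first describe the grammar and a way to program it. Theorem 1 is then a short program.

**The grammar.** The terminals are the *brackets* $0,1,0',1'$ and the *delimiters* $\langle,\rangle,\#$. The start symbol is $\mathbf S$, and the rules are

$$
\begin{aligned}
\mathbf S&\to \#\ \mathbf W\ \langle\ \mathbf D\ \rangle\ \mathbf W\ \#\\
\mathbf D&\to \varepsilon\ \mid\ \mathbf D\mathbf D\ \mid\ 0\,\mathbf D\,0'\ \mid\ 1\,\mathbf D\,1'\ \mid\ \rangle\ \mathbf W\ \#\ \mathbf W\ \langle\\
\mathbf W&\to \varepsilon\ \mid\ \sigma\,\mathbf W\qquad(\sigma\ne\#).
\end{aligned}
$$

A bracket string is *balanced* if the first four rules for $\mathbf D$ generate it. By induction, $\mathbf D$ generates exactly the balanced strings with any number of *gaps* inserted. A gap is a string $\rangle v\#v'\langle$ in which $v,v'$ contain no $\#$. Hence:

> $(*)$ Let $v_1,\dots,v_t$ contain no $\#$. Then $\mathcal G$ generates $\#v_1\#\cdots\#v_t\#$ if and only if one can choose in each $v_i$ a substring $\langle u_i\rangle$, with $u_i$ consisting of brackets, such that $u_1\cdots u_t$ is balanced.

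**The string.** A *network* consists of *boxes* $B_1,\dots,B_t$, each a finite set of *states*, and a set of *wires* $(i,j)$ with $i<j$. Each wire assigns an $\ell$-bit label to every state of its two boxes. Each box meets at most three wires. No two wires cross, meaning that there are no wires $(i,j),(i',j')$ with $i<i'<j<j'$. A *solution* chooses one state from every box so that the two labels on each wire agree.

**Lemma 1.** *A network with $t$ boxes of at most $K$ states each can be converted, in time $O(tK\ell)$, into a string of length $O(tK\ell)$ that $\mathcal G$ generates if and only if the network has a solution.*

*Proof.* Define the *word* of a state in $B_i$ as follows.

1. For each wire $(j,i)$, in order of decreasing $j$, write $u^\dagger$, where $u$ is the state's label on that wire.
2. For each wire $(i,j)$, in order of decreasing $j$, write the state's label on that wire.

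Let $v_i$ be the concatenation of the words of $B_i$, each enclosed in $\langle\ \rangle$. Output $\#v_1\#\cdots\#v_t\#$.

By $(*)$, a parse amounts to a choice of one state per box whose words concatenate to a balanced string. In this concatenation, each wire contributes $\ell$ opening brackets and, later, $\ell$ closing brackets. The contributions of any two wires are nested or disjoint. For wires with no common box, this holds because they do not cross. For wires with a common box, it holds by the order chosen above.

So, ignoring bracket types, the string is always balanced, and each bit of a wire's left label is paired with the same bit of its right label. The types match exactly when the labels agree on every wire. ∎

**Building networks.** A network *represents* a matrix $R\in\{0,1\}^{X\times Y}$ if it comes with maps $\mathrm{row}:B_1\to X$ and $\mathrm{col}:B_t\to Y$ with the following property: $R(x,y)=1$ exactly when some solution has first state in row $x$ and last state in column $y$. Such a network has a solution if and only if $R\ne0$.

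**Lemma 2.** *Networks support three operations.*

- **(Listing)** *A matrix with $K$ ones is represented by one box with $K$ states.*
- **(Product)** *Networks for $R_1$ and $R_2$ combine into a network for $R_1R_2$ with no new boxes.*
- **(Framing)** *Let a network represent $R'\in\{0,1\}^{X'\times Y'}$. Let $U\subseteq X\times\Lambda\times X'$ and $V\subseteq Y\times\Lambda\times Y'$, where $\Lambda$ is a set of messages. Adding two boxes, with $|U|$ and $|V|$ states, gives a network for*
$$R(x,y)=\bigvee_{\mu,x',y'}\big[(x,\mu,x')\in U\big]\wedge\big[(y,\mu,y')\in V\big]\wedge R'(x',y').$$

*Proof.* For a listing, the states are the positions of the ones.

For a product, place the two networks side by side. Add a wire that compares the column of the first network's last box with the row of the second network's first box.

For a framing, put $U$ in front as the new first box, with row $x$, and $V$ at the end as the new last box, with column $y$. Add three wires. They compare $x'$ with the old row, $y'$ with the old column, and the two messages with each other.

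In each case the solutions give the stated matrix. Every new wire joins consecutive boxes or joins the first box to the last, so no crossing arises. A listing box starts with no wires and a framing box with two. Afterwards, a box gains a wire only when it stops being first or stops being last. Hence no box meets more than three wires. ∎

Labels are binary encodings of indices or messages, padded to a common length.

The next lemma lets the row and column indices interact, one digit at a time. Let $X=\Gamma^d\times C$, where $\Gamma$ is a set of digits and $C$ is a set of counter values. A *step* is specified by positions $i,j\in[d]$ and a partial map $\varphi$ from $\Gamma\times\Gamma\times C$ to itself. It is the partial map on $X\times X$ given by

$$\big((u,r),(v,r)\big)\mapsto\big((u[i\leftarrow\alpha'],r'),\,(v[j\leftarrow\beta'],r')\big),\qquad\text{where }(\alpha',\beta',r')=\varphi(u_i,v_j,r).$$

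The step is undefined if the two counters differ or if $\varphi(u_i,v_j,r)$ is undefined.

**Lemma 3.** *If $\Phi$ is a composition of $p$ steps, a network for $R$ extends to a network for $R\circ\Phi$ by adding $2p$ boxes with at most $|\Gamma||X|$ states each.*

*Proof.* It suffices to treat one step, which we do by a framing. The messages are the triples $\mu=(\alpha,\beta,r)$ in the domain of $\varphi$. For $\varphi(\mu)=(\alpha',\beta',r')$, put

- $\big((u,r),\mu,(u[i\leftarrow\alpha'],r')\big)$ into $U$ for every $u$ with $u_i=\alpha$;
- $\big((v,r),\mu,(v[j\leftarrow\beta'],r')\big)$ into $V$ for every $v$ with $v_j=\beta$.

Two indices have a common message exactly when the step is defined on them, and the framing then applies the step. An element of $U$ is determined by $(u,r)$ and $\beta$, so $|U|\le|\Gamma||X|$. The same bound holds for $V$. ∎

**The proof.**

**Reminder of Theorem 1.** *For fixed $k\ge4$, $k$-Clique reduces to recognition for $\mathcal G$, with string length and construction time $O(n^{\lceil k/3\rceil}\log^2n)$.*

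*Proof.* Let $h=\lceil k/3\rceil\ge2$. After adding $3h-k$ nodes adjacent to all other nodes, we may look for a $3h$-clique. After adding isolated nodes, we may assume $n=2^b$. Let $X$ be the set of $h$-tuples of nodes, identified with $\{0,1\}^{hb}$. We use Lemma 3 with binary digits and a trivial counter.

For distinct $i,i'\in[h]$, let $E_{ii'}$ be the diagonal matrix with $E_{ii'}(x,x)=1$ exactly when $x_i$ and $x_{i'}$ are adjacent. We represent it by a listing.

Suppose we have a network for $R\in\{0,1\}^{X\times X}$, and let $i,j\in[h]$. Choose $i'\ne i$, which is possible because $h\ge2$. Let $\pi(x,y)$ exchange $x_{i'}$ with $y_j$. This map is an involution. It is a composition of $b$ steps, each swapping one bit. Moreover,

$$\Big(\big(E_{ii'}\cdot(R\circ\pi)\big)\circ\pi\Big)(x,y)=[x_i\text{ is adjacent to }y_j]\wedge R(x,y).\tag{1}$$

Indeed, the outer $\pi$ moves $y_j$ into position $i'$ of the row index. The matrix $E_{ii'}$ then tests it against $x_i$, and the inner $\pi$ restores $(x,y)$. By Lemmas 2 and 3, operation (1) adds $4b+1$ boxes with at most $2n^h$ states each.

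Start from the all-ones matrix, which is the product of an all-ones column and an all-ones row. Apply (1) for all $h^2$ pairs $(i,j)$. Then multiply on the left by $E_{ii'}$ for all $i<i'$. The resulting matrix $A$ has $A(x,y)=1$ exactly when $x$ is an $h$-clique and every $x_i$ is adjacent to every $y_j$.

Adjacent nodes are distinct. Therefore $A(x,y)=A(y,z)=A(z,x)=1$ exactly when $x,y,z$ together form a $3h$-clique. Take the product of three copies of the network for $A$, and frame it with $U=V=\{(*,x,x):x\in X\}$. The result represents the $1\times1$ matrix $\bigvee_xA^3(x,x)$. It has a solution if and only if $G$ has a $3h$-clique.

The network has $O(\log n)$ boxes with $O(n^h)$ states each, and its labels have $O(\log n)$ bits. Every box can be written down directly from its definition. Lemma 1 completes the proof. ∎

## 3 Sparse Expressions to CFG Recognition

Lemma 2 already handles products. We must add AND, OR and leaves with few zeros, using the network of each subexpression only once.

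Fix an integer $d\ge1$. Let $I=[N]\cup\{\bot\}$, where $\bot$ is a new index, and set

$$q=\lceil(N+1)^{1/d}\rceil,\qquad K=(2q)^{d+1}(dq^2+1).$$

Since $q\le2(N+1)^{1/d}$, we have $K\le2^{O(d)}N^{1+3/d}$.

**Claim 1 (AND).** *Networks for $R_1,R_2\in\{0,1\}^{I\times I}$ combine into a network for $R_1\wedge R_2$ by adding $O(d)$ boxes with at most $K$ states each.*

*Proof.* Identify $I$ with a subset of $\{0,\dots,q-1\}^d$. Put

$$\Gamma=\{0,\dots,2q-2\},\qquad C=\{0,\dots,dq^2\},\qquad X=\Gamma^d\times C.$$

Then $|\Gamma||X|\le K$. Regard $R_1$ and $R_2$ as matrices on $X\times X$ by identifying $x\in I$ with $(x,0)$ and setting all other entries to 0. The same networks still represent them.

Consider the following three maps. Each is undefined when its output leaves $\Gamma\times\Gamma\times C$.

$$
\begin{aligned}
\varphi_0(\alpha,\beta,r)&=\big(\alpha,\ \beta,\ r+(\alpha-\beta)^2\big),\\
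\varphi_1(\alpha,\beta,r)&=\big(\alpha,\ \beta-\alpha,\ r-(2\alpha-\beta)^2\big),\\
\varphi_2(\alpha,\beta,r)&=\big(\alpha-\beta,\ \beta,\ r-(\alpha-2\beta)^2\big).
\end{aligned}
$$

Let $\Phi_a$ be the composition of the $d$ steps that apply $\varphi_a$ at positions $(1,1),\dots,(d,d)$. Define

$$P=R_1\circ\Phi_1,\qquad Q=R_2\circ\Phi_2,\qquad S=(PQ)\circ\Phi_0.$$

By Lemmas 2 and 3, a network for $S$ needs $6d$ new boxes. We show that $S((x,0),(y,0))=R_1(x,y)\wedge R_2(x,y)$ for all $x,y\in I$.

The map $\Phi_0$ sends $((x,0),(y,0))$ to $((x,r),(y,r))$, where $r=\|x-y\|^2$ is the squared Euclidean distance. So the entry of $S$ is 1 exactly when some $(z,r')\in X$ satisfies

$$P((x,r),(z,r'))=Q((z,r'),(y,r))=1.$$

Steps require equal counters, so $r'=r$. The map $\Phi_1$ replaces $z$ by $z-x$ and subtracts $\|x-(z-x)\|^2$ from the counter. The counter must end at 0 for $R_1$ to have a nonzero entry there. The same reasoning applies to $\Phi_2$. Thus the two equations are equivalent to

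$$z-x\in I,\qquad\|x-(z-x)\|^2=r,\qquad R_1(x,z-x)=1,\tag{2}$$

$$z-y\in I,\qquad\|(z-y)-y\|^2=r,\qquad R_2(z-y,y)=1.\tag{3}$$

Under (2) and (3), no intermediate step is undefined, since the digits stay in $\Gamma$ and the counters decrease from $r$ to 0.

If $R_1(x,y)=R_2(x,y)=1$, then $z=x+y$ lies in $\Gamma^d$ and satisfies (2) and (3).

Conversely, suppose $z$ satisfies (2) and (3). Put $v=x-y$ and $\Delta=z-x-y$. The two distance conditions read $\|v-\Delta\|^2=\|v\|^2$ and $\|v+\Delta\|^2=\|v\|^2$. Adding them gives $2\|\Delta\|^2=0$. Hence $z=x+y$, and (2) and (3) give $R_1(x,y)=R_2(x,y)=1$.

Finally, framing with $U=V=\{(x,*,(x,0)):x\in I\}$ restricts $S$ to $I\times I$. ∎

For OR, the network of the unused operand must still have a solution. This is the purpose of the index $\bot$.

**Claim 2 (OR).** *Let $R_1,R_2\in\{0,1\}^{I\times I}$ satisfy $R_1(\bot,\bot)=R_2(\bot,\bot)=1$. Networks for $R_1$ and $R_2$ combine into a network for $R_1\vee R_2$ by adding four boxes with $O(N)$ states each.*

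*Proof.* Frame $R_1$ using the messages $I\cup\{*\}$ and the sets

$$U=\{(x,*,x),\ (x,x,\bot):x\in I\},\qquad V=\{((y,1),*,y),\ ((y,2),y,\bot):y\in I\}.$$

The resulting matrix $M_1$ satisfies

$$M_1(x,(y,1))=R_1(x,y),\qquad M_1(x,(y,2))=[x=y].$$

The second identity uses $R_1(\bot,\bot)=1$. A symmetric framing of $R_2$ gives a matrix $M_2$ with

$$M_2((x,1),y)=[x=y],\qquad M_2((x,2),y)=R_2(x,y).$$

Then $M_1M_2=R_1\vee R_2$. ∎

For an $N\times N$ matrix $R$, let $R^+\in\{0,1\}^{I\times I}$ extend $R$ by $R^+(\bot,\bot)=1$, with zeros in all other new entries.

**Claim 3 (Leaves).** *If $R$ has at most $N$ ones or at most $N$ zeros, then $R^+$ is represented by at most two boxes with $O(N\log N)$ states each.*

*Proof.* In the first case, use a listing. In the second case, the ones of $R$ form at most $2N$ maximal horizontal runs. Split each run into $O(\log N)$ dyadic intervals. Let $A_1(x,J)=1$ if the interval $J$ is used in row $x$, and let $A_2(J,y)=1$ if $y\in J$. Then $R=A_1A_2$. Both factors have $O(N\log N)$ ones, because each $y$ lies in $O(\log N)$ dyadic intervals. Add the entry $(\bot,\bot)$ to both factors, list them, and take their product. ∎

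**Lemma 4.** *For every $d\ge1$, a sparse expression with $s$ leaves can be converted into a network that has a solution if and only if the expression is nonzero. The network has $O(sd)$ boxes with at most $2^{O(d)}N^{1+3/d}$ states each, and its labels have $O(d+\log N)$ bits.*

*Proof.* The map $R\mapsto R^+$ commutes with product, AND and OR. Working upward from the leaves, use Claims 1–3 and Lemma 2 to represent $R^+$ for the value $R$ of every subexpression. Each node adds $O(d)$ boxes. Their sizes are within the stated bound, since $\log N=O(dN^{1/d})$.

At the root, frame with $U=V=\{(*,*,x):x\in[N]\}$. This discards $\bot$ and gives the $1\times1$ matrix $\bigvee_{x,y\in[N]}R(x,y)$. All indices and messages have $O(d+\log N)$ bits. ∎

**Reminder of Theorem 2.** *Deciding whether a sparse expression is nonzero reduces to recognition for $\mathcal G$, with string length and construction time $sN\cdot2^{O(\sqrt{\log N})}$.*

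*Proof.* Apply Lemma 4 with $d=\lceil\sqrt{\log N}\rceil$, and then apply Lemma 1. Generating the boxes takes polylogarithmic time per state. ∎

*Proof of Corollary 1.* Part 1 is Theorem 1 with $k=6$.

For part 2, we write down an expression for $3h$-Clique. Let $N$ be at least $n$, at least $2m$, and at least the number of ordered $h$-cliques. Number the nodes and the ordered $h$-cliques by elements of $[N]$. Let $A$ be the adjacency matrix, and let $H_i(x,v)=1$ if $v$ is the $i$th node of the clique $x$. These matrices have at most $N$ ones. Set

$$B=\bigwedge_{i,j\in[h]}H_i\,A\,H_j^{\mathsf T}.\tag{4}$$

Then $B(x,y)=1$ exactly when $x$ and $y$ together form a $2h$-clique. So $(BB)\wedge B$ is nonzero exactly when $G$ has a $3h$-clique. This expression has $9h^2$ leaves. For $h=2$ we can take $N=2m$, and Theorem 2 applies.

For part 3, let $N=2^b$ and view each $F_i$ as an $N\times N$ matrix. Push all negations to the variables. The matrix of a literal is the product of a matrix supported on one column and a matrix supported on one row, each with at most $N$ ones. Thus $(F_1F_2)\wedge F_3$ is a sparse expression with $2^{o(b)}$ leaves, and Theorem 2 applies again. ∎

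## 4 Clique to Monotone Parsing

We use the following result of Alon and Boppana [AB87]. For every fixed $k\ge3$, monotone circuits of fan-in two that detect $k$-cliques in $n$-node graphs have $\Omega(n^k/\log^kn)$ gates.

**Reminder of Theorem 3.** *Monotone circuits for $f_L$ have $\Omega(L^3/\log^{12}L)$ gates.*

*Proof.* Choose a power of two $n=\Theta(\sqrt L/\log L)$ such that the string of Theorem 1, for $k=6$ and the complete graph on $n$ nodes, has length at most $L$. Pad it to length $L$ by inserting copies of $\rangle$ before the final $\#$. Call the result $w^*$.

In that construction, only the listing boxes $E_{ii'}$ depend on the graph. Each of their states is present exactly when one particular pair $e$ is an edge. Let $y_e$ be the variable for this pair.

At the position $p$ of the delimiter $\langle$ that opens such a state's word, substitute

$$x_{p,\langle}=y_e,\qquad x_{p,\rangle}=1,\qquad x_{p,\sigma}=0\text{ for all other }\sigma.$$

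At every other position, allow only the letter of $w^*$.

The allowed strings are obtained from $w^*$ by turning some of these opening delimiters into $\rangle$, including all those that belong to non-edges. Such a change makes one word unavailable in $(*)$ and creates no new choice. So some allowed string is generated by $\mathcal G$ exactly when the network for the graph $(y_e)$ has a solution, that is, when this graph has a 6-clique.

A monotone circuit for $f_L$ therefore gives a monotone circuit for 6-Clique that is no larger. It must have $\Omega(n^6/\log^6n)=\Omega(L^3/\log^{12}L)$ gates. ∎

This proof exhibits our reduction as a *monotone projection*: each input of $f_L$ is replaced by a constant or by one edge variable. Among such reductions, Theorem 1 is optimal in two respects.

- By CYK and [AB87], a monotone projection from $k$-Clique needs $L=\Omega((n/\log n)^{k/3})$. So our length is optimal up to logarithmic factors whenever $k\ge6$ is divisible by 3.
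- The clique function depends on all $\binom n2$ variables, so every projection needs $L=\Omega(n^2)$. Length $n^{k/3+o(1)}$ is therefore impossible for $3\le k<6$.

## 5 Sparse Expressions to RNA Folding

We encode a network directly, using a version of the selection gadget of [ABV15].

**Reminder of Theorem 4.** *For fixed $s$ and $\delta>0$, sparse expressions with $s$ leaves reduce to RNA folding on sequences of length $O(N^{1+\delta})$ over a constant-size alphabet. For fixed $k\ge4$, $k$-Clique reduces to length $O(n^{\lceil k/3\rceil+\delta})$.*

*Proof.* Apply Lemma 4 with a constant $d>3/\delta$. The network has constantly many boxes and wires, and every box meets a wire. If some box is empty, the answer is no, so assume otherwise.

Form the words of the states as in Lemma 1, but give each wire its own copy of the four brackets. All words of box $i$ have the same length $\ell_i$, where $0<\ell_i\le\lambda:=3\ell$. Give box $i$ a new letter $\alpha_i$. If its words are $u_1,\dots,u_{K_i}$, encode it by the block

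$$\alpha_i^{(K_i+1)\lambda}\ \ (\alpha_i')^\lambda\,u_1\,(\alpha_i')^\lambda\,u_2\cdots u_{K_i}\,(\alpha_i')^\lambda\ \ \alpha_i^{(K_i+1)\lambda}.$$

Call the $K_i+1$ runs $(\alpha_i')^\lambda$ *separators*. Concatenate the blocks in order. The total length is $O(N^{1+3/d}\log N)=O(N^{1+\delta})$. Put $\tau_i=(K_i+1)\lambda+\ell_i/2$. We show that a folding with at least $\sum_i\tau_i$ pairs exists if and only if the network has a solution.

Given a solution, pair the separators to the left of each chosen word with the left run of $\alpha_i$, and the remaining separators with the right run. Pair the letters of the chosen words as in Lemma 1. These pairs do not cross, and there are $\sum_i\tau_i$ of them.

Conversely, take any folding. Call a word *active* if one of its letters is paired. The partner of that letter lies outside the block, because each wire contributes only primed or only unprimed letters to a given block.

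No letter of a separator between two active words of block $i$ can be paired. Its partner would lie in one of the two runs of $\alpha_i$, and this pair would cross a pair leaving one of the two active words. So if the block has $\nu_i\ge1$ active words, at least $\nu_i-1$ of its separators are entirely unpaired.

Charge each pair of type $\alpha_i$ to block $i$, and charge each other pair half to each of its two blocks. If $\nu_i\ge1$, block $i$ is charged at most

$$(K_i+1)\lambda-(\nu_i-1)\lambda+\nu_i\ell_i/2=\tau_i-(\nu_i-1)(\lambda-\ell_i/2).$$

If it has no active word, it is charged less than $\tau_i$.

A total of $\sum_i\tau_i$ therefore forces exactly one active word in every block, with all its letters paired. On each wire, the $\ell$ letters at the left end are then paired with the $\ell$ letters at the right end. They are paired in nested order because pairs cannot cross. Hence the labels agree, and the active words form a solution.

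For $k$-Clique, pad to $3h$-Clique as in Section 2, with $h=\lceil k/3\rceil$. Use the expression $(BB)\wedge B$ from (4) with $N=n^h$, and apply the first part with $\delta/h$ in place of $\delta$. ∎
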